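\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bR}{\bar R}
\newcommand{\bV}{\bar V}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}{\operatorname{val}}

\title{Instance-Dependent Online Prediction in Sub-linear Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the data-dependent guarantees of learning with expert advice can be obtained in sub-linear space, and we determine their price up to logarithmic factors. For $n$ experts, $T$ days and an oblivious adversary, Peng and Zhang obtained regret $\widetilde O(n^2T^{2/(2+\delta)})$ with $O(n^\delta\log^4(nT))$ bits. With the same memory, our algorithm has regret $O(\sqrt{KV}+K)$ against every expert on every interval of days. Here $K=n^{1-\delta}+\log(nT)$, and $V\le T$ is the sum of the squared instantaneous regrets. Taking $V=T$ recovers the near-optimal worst-case bound of Peng and Rubinstein. The same algorithm attains near-optimal small-loss, quantile, tracking and gap-dependent regret. It also accepts any prior, and we show that the Kraft inequality $\sum_i e^{-K_i}\le1$ for the complexities of the experts becomes $\sum_i1/K_i\lesssim S$ when only $S$ bits are available.

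The algorithm is a stack of layers, each of which samples units of unpaid regret from the layer below. A leave-one-out argument shows that each layer keeps the memory of the next one small.
\end{abstract}

\section{Introduction}\label{sec:intro}

In online prediction with expert advice, a learner follows one of $n$ experts on each of $T$ days and then observes their losses, which lie in $[0,1]$. Its regret is the amount by which its total loss exceeds that of the best expert. Multiplicative weights guarantees regret $O(\sqrt{T\log n})$ \cite{LW94}, but it keeps a counter for every expert.

Srinivas, Woodruff, Xu and Zhou \cite{SWXZ22} asked what can be done with $S\ll n$ bits. The first answer for arbitrary loss sequences came from Peng and Zhang \cite{PZ23}. Their main theorem gives regret $\widetilde O(n^2T^{2/(2+\delta)})$ with $O(n^\delta\log^4(nT))$ bits against an oblivious adversary.\footnote{Tildes hide factors polylogarithmic in $nT$.} Aamand, Chen, Nguyen and Silwal \cite{ACNS23} lowered the exponent of $T$ to $1/(1+\delta)$. Peng and Rubinstein \cite{PR23} reached $\widetilde O(\sqrt{nT/S})$, which matches the lower bounds of \cite{Sha14,SWXZ22} up to logarithms.

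This settles the worst case up to logarithms, but the bound is the same on every input. Much more is known when memory is free. The horizon $T$ can be replaced by a second-order quantity that is small on easy data \cite{CMS07,GSE14}. The number of experts can be replaced by the inverse fraction of good ones \cite{CFH09,KE15}. The guarantee can be made to hold on every interval \cite{DGS15,LS15}. We therefore ask:
\begin{center}
\emph{Are these guarantees attainable in sub-linear space, and at what price?}
\end{center}
We give one algorithm that attains all of them, and we prove that the price it pays is necessary up to polylogarithmic factors.

\subsection{Our results}

Let $\ell_t(i)$ be the loss of expert $i$ on day $t$, let $i_t$ be the expert played, and put $r_t(i)=\ell_t(i_t)-\ell_t(i)$. For an interval $I$ of days, define
\begin{equation}\label{eq:RV}
R_I(i)=\sum_{t\in I}r_t(i),\qquad V_I(i)=\sum_{t\in I}r_t(i)^2 .
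\end{equation}

\begin{theorem}[Informal, see Theorem~\ref{thm:main}]\label{thm:intro}
Let $\delta\in[0,1]$ and $K=n^{1-\delta}+\log(nT)$. There is an algorithm using $O(n^\delta\log^4(nT))$ bits such that, against an oblivious adversary and with probability $1-1/\mathrm{poly}(nT)$,
\[
R_I(i)=O\Big(\sqrt{K\,V_I(i)}+K\Big)\qquad\text{for all intervals $I$ and all experts $i$.}
\]
\end{theorem}

The memory is that of \cite{PZ23}, and the polylogarithmic case $\delta=0$ is now included. The algorithm needs no advance information about $V_I(i)$. For example, with $\widetilde O(\sqrt n)$ bits the bound of \cite{PZ23} grows as $T^{4/5}$, and that of \cite{PR23} is $\widetilde O(n^{1/4}\sqrt T)$. Ours gives:
\begin{itemize}
\item regret $\widetilde O(n^{1/4}\sqrt L+\sqrt n)$ whenever the best expert has total loss $L$;
\item expected regret $\widetilde O(\sqrt n/\eps)$ whenever the losses are i.i.d.\ with gap $\eps$.
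\end{itemize}

The formal theorem allows a prior $\pi$ on the experts, and it also controls how many experts can have large regret at once. This has a simple interpretation. With unlimited memory, competing with a distribution $\rho$ on experts costs about $\sqrt{T\cdot\mathrm{KL}(\rho\|\pi)}$. With $S$ bits we obtain $\widetilde O\big(\sqrt{T(1+\chi^2(\rho\|\pi)/S)}\big)$.

Our lower bounds show that the resulting rates cannot be improved by more than polylogarithmic factors.

\begin{theorem}[Informal, see Corollary~\ref{cor:main} and Theorem~\ref{thm:lower}]
Let $\mathrm{polylog}(nT)\le S\le n/200$ and $K=n/S$. For sufficiently long horizons, the optimal regret with $S$ bits is as follows, up to polylogarithmic factors. One algorithm attains all four rates.
\begin{center}
\begin{tabular}{ll}
\hline
Comparator & Regret\\
\hline
best expert, with total loss at most $L$ & $\sqrt{KL}+K$\\
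$m$-th best expert, with total loss at most $L$ \ ($m\le K/200$) & $\sqrt{KL/m}+K/m$\\
best expert, under i.i.d.\ losses with gap $\eps$ & $K/\eps$\\
best sequence of experts with $m$ constant pieces & $\sqrt{mKT}$\\
\hline
\end{tabular}
\end{center}
Moreover, up to polylogarithmic factors, regret $\sqrt{TK_i}$ against each expert $i$, where $1\le K_i\le T/64$, is attainable if and only if $\sum_i1/K_i\le S$.
\end{theorem}

\subsection{Technical overview}

The usual constructions of second-order and interval guarantees feed the learner's own loss back to its sub-learners. The input of a sub-learner then depends on its past choices. Against such inputs, $\widetilde\Omega(\sqrt n)$ bits are needed for any sub-linear regret \cite{PR23}. In our algorithm information flows in one direction only, up a stack of layers.

\subsubsection{One layer}
A layer receives a \emph{base} strategy and a rate $\eta$. It gives each expert a daily score of roughly $\eta r-\eta^2r^2$, where $r$ is the regret of the base against that expert. Imagine that a positive score pushes small \emph{tickets} onto a stack belonging to the expert, and a negative score pops them. The stack then records regret that the base has not paid back. The layer samples tickets as they are pushed and keeps each one until it is popped, which takes one counter per sampled ticket. It then bets on the experts whose tickets it holds.

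The memory of the layer is proportional to the total size of the stacks, which we call the \emph{load} of the base. The main step is to show that the output has small load in turn. A ticket contributes to the new load only if it beats every way of switching among the sampled tickets. A doubling argument shows that at most $\log_2T$ members of any set beat all the others in this sense. A leave-one-out argument turns this into a bound on the unsampled tickets.

\subsubsection{Stacking the layers}
We stack $O(\log T)$ layers whose rates increase from about $1/T$ to $1/4$. The guarantee at one rate bounds the load at the next rate, so all pools stay small.

The difficulty is that $V$ is measured from the final learner, while each layer measures it from its own base. Two features bridge the difference. First, a layer follows its base with probability $1/2$, so it can shrink $V$ by at most a factor of two. Second, a layer of rate $\eta$ that moves a squared distance $D$ from its base gains about $\eta D$. The later layers have larger rates, so they pay for the change in $V$ that they cause.

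\subsubsection{Lower bound}
We plant one good expert among fair coins. Each day's memory state reveals at most $S$ bits about the coins, and this budget must be divided among the experts. Keeping track of each expert's share gives the constraint $\sum_i1/K_i=O(S)$.

\subsection{Compared with Peng \& Rubinstein and Braverman et al.}

The closest work is \cite{PR23}, whose bound is the case $I=[1,T]$, $V=T$ of ours. Our switching benchmark and the doubling argument of Lemma~\ref{lem:few} are adapted from their covering benchmark. They combine it with robust merging of pools, multiple threads and a grouping step. We use it only in the analysis, and need none of those three devices.

Braverman, Garg, Wang, Woodruff and Zhou \cite{BGWWZ26} obtain regret $\widetilde O(\sqrt{n|I|})$ on every interval in polylogarithmic space. We replace $|I|$ by $V_I(i)$. Their algorithm reads only two losses per day, a feature that we do not match.

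For small losses, \cite{SWXZ22} achieves regret $R$ in space $\widetilde O(n/R)$, provided that $L=O(R^2/(T\log^2n))$. Woodruff, Zhang and Zhou \cite{WZZ23} show that deterministic prediction needs space $\widetilde\Theta(nL/R)$, and that randomized prediction needs $\Omega(n/R)$ when $L=\Theta(R)$. Our results give space $\widetilde\Theta(1+n(L+R)/R^2)$ for every $L$, as long as $R\ge(1+\sqrt L)\,\mathrm{polylog}(nT)$. We know of no earlier second-order bound in sub-linear space. A quantile bound in terms of $T$ alone can also be obtained by running \cite{PR23} on a random subset of the experts.

\subsection{Related work}

\paragraph{Pools and baselines.} Sampling experts into a small pool goes back to \cite{SWXZ22,PZ23}. From \cite{PZ23} we take the ideas of judging a newcomer against something it cannot influence, and of repeatedly improving a baseline. Chains of learners at different scales appear in \cite{KP11}. Asi et al.\ \cite{AFK26} also place hedged bets over a baseline, in order to limit the number of distinct experts followed, with no constraint on memory.

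\paragraph{Adaptive regret bounds.} Our score is the surrogate of \cite{CMS07,GSE14,KE15}, and our weights are a rounded form of fixed share \cite{HW98}. Negative second-order terms are used to combine learning rates in \cite{CLW21}. Regret bounds in terms of $\chi^2$ arise for a different reason in \cite{Alq21}.

\paragraph{Sampling and information.} The stacks follow Lindley's recursion \cite{Lin52}, and sampling from them resembles sample-and-hold \cite{EV03}. The leave-one-out step is a variant of the sampling lemma of \cite{Cla95,GW01}. Our lower bound refines the hide-and-seek argument of Shamir \cite{Sha14}.

\subsection{Organization}
Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:layer} analyzes one layer, and Section~\ref{sec:full} analyzes the stack. Section~\ref{sec:lower} proves the lower bounds, and Section~\ref{sec:con} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

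\paragraph{Notations.} We write $[n]=\{1,\dots,n\}$, $[s,t]=\{s,\dots,t\}$ and $z_+=\max\{z,0\}$. The point mass on expert $i$ is $e_i$. Logarithms without a subscript are natural.

\subsection{Online learning with expert advice}

\begin{definition}[Oblivious adversary]
The vectors $\ell_1,\dots,\ell_T\in[0,1]^n$ are fixed in advance. On day $t$ the algorithm uses its memory and fresh random bits to form a distribution $p_t$ on $[n]$, and it plays $i_t\sim p_t$. It may then query entries of $\ell_t$ and update its memory. Its space is the largest number of bits that it holds at any moment.
\end{definition}

The quantities \eqref{eq:RV} have a \emph{realized} version, with $r_t(i)=\ell_t(i_t)-\ell_t(i)$. They also have a \emph{mixed} version, with $r_t(i)=\langle p_t,\ell_t\rangle-\ell_t(i)$, which is the one used in \cite{GSE14,KE15}. Theorem~\ref{thm:main} holds for both. A \emph{prior} is a distribution $\pi$ on $[n]$ with full support from which the algorithm can draw samples. The default is the uniform prior.

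By padding with zero losses, we assume that $T\ge4$ is a power of two. We also round each loss down to a multiple of $1/T$. This changes $R_I(i)$ and $\sqrt{V_I(i)}$ by at most $1$, which our bounds absorb.

\paragraph{Parameters.} Given a memory parameter $b\in[n]$ and a failure probability $\gamma\in(0,1)$, set
\[
\Lambda=\lceil4\log_2(nT/\gamma)\rceil+40,\qquad \lambda=b\Lambda,\qquad k=2^{17}b\Lambda^2,\qquad\alpha=2^{-\Lambda}.
\]
Since $2^{\Lambda/2}\ge\Lambda^2$ and $2^{\Lambda/2}\ge2^{20}nT$, we have $(k+1)\alpha\le1/T$. We make no attempt to optimize constants.

\subsection{Mathematical tools}

\begin{lemma}[Chernoff bound, {\cite[Theorem 4.4]{MU05}}]\label{lem:chernoff}
If $X$ is a sum of independent indicators and $m\ge6\,\E X$, then $\Pr[X\ge m]\le2^{-m}$.
\end{lemma}

\begin{lemma}\label{lem:conc}
Let $r_\tau\in[-1,1]$ be finitely many independent random variables, let $W=\sum_\tau\E r_\tau^2$, and let $\eta\in(0,1]$. Each of the following fails with probability at most $e^{-\Lambda}$:
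\[
\sum_\tau r_\tau\le\sum_\tau\E r_\tau+\eta W+\frac\Lambda\eta,\qquad\qquad W\le2\sum_\tau r_\tau^2+2\Lambda .
\]
\end{lemma}
\begin{proof}
Apply Markov's inequality to $\exp(\eta\sum r_\tau)$ and to $\exp(-\sum r_\tau^2)$. To bound the expectations, use $e^z\le1+z+z^2$ on $[-1,1]$ and $e^{-z}\le1-z/2$ on $[0,1]$.
\end{proof}

\section{The building block}\label{sec:layer}

A \emph{strategy} is a sequence $p_1,\dots,p_T$ of random distributions on $[n]$, where $p_t$ is a function of fair coins tossed on day $t$. Write $\E_c$ for the expectation over these coins. With $a_t=\langle p_t,\ell_t\rangle$, define
\[
g_t(i)=\E_c[a_t-\ell_t(i)],\qquad v_t(i)=\E_c\big[(a_t-\ell_t(i))^2\big],
\]
and let $\bR_I(i)=\sum_{t\in I}g_t(i)$ and $\bV_I(i)=\sum_{t\in I}v_t(i)$. The \emph{load} of the strategy at rate $\eta$ is
\[
\max_t\ \sum_i\pi_i\max_{s\le t}\Big(\eta\bR_{[s,t]}(i)-\eta^2\bV_{[s,t]}(i)\Big)_+ .
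\]
The procedure \textsc{Layer} turns a base strategy $p$ into an output strategy $p'$. Primed quantities refer to $p'$. Besides one daily coin, it uses random \emph{draws}, and the probability below is over these draws.

\begin{theorem}\label{thm:layer}
Let $0<\eta\le1/4$, and fix a base whose load at rate $\eta$ is at most $2^{14}\Lambda$. With probability at least $1-3nT^22^{-\Lambda}$, there are numbers $d_t(i)\ge0$ and $D_I\ge0$ with the following properties. For all $t$ and $i$,
\begin{equation}\label{eq:deficit}
d_t(i)\le\frac1{b\pi_i},\qquad\sum_j\pi_jd_t(j)\le\frac\Lambda{2b}.
\end{equation}
For every interval $I=[s,t]$ and every expert $i$,
\begin{align}
\bR'_I(i)&\le\frac12\bR_I(i)+\frac32\eta\bV_I(i)+\frac{6\Lambda+d_t(i)}{2\eta}, & \bV'_I(i)&\ge\frac12\bV_I(i),\label{eq:progress}\\
\bR'_I(i)&\le\bR_I(i)-\eta D_I+\frac\Lambda{2\eta}, & \sqrt{\bV_I(i)}&\le\sqrt{\bV'_I(i)}+\sqrt{D_I}.\label{eq:safety}
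\end{align}
\end{theorem}

We say that the layer \emph{succeeds} if this conclusion holds.

\subsection{Layer algorithm}

\paragraph{Scores.} The \emph{return} and the \emph{score} of expert $i$ on day $t$ are
\[
x_t(i)=\eta g_t(i)-\eta^2v_t(i),\qquad y_t(i)=\frac1T\Big\lfloor T\big(x_t(i)-x_t(i)^2\big)\Big\rfloor .
\]
Let $Y_I(i)=\sum_{t\in I}y_t(i)$. Since $|g_t(i)|\le\sqrt{v_t(i)}\le1$, we have $|x_t(i)|\le\frac54\eta\sqrt{v_t(i)}\le\frac5{16}$, and hence $|y_t(i)|\le1$. Using $x-x^2\le\log(1+x)$ for $x\ge-1/2$, we get
\begin{equation}\label{eq:score}
\eta g_t(i)-3\eta^2v_t(i)-\frac1T\ \le\ y_t(i)\ \le\ \log(1+x_t(i))\ \le\ x_t(i).
\end{equation}

\paragraph{Tickets and the eviction rule.} A \emph{ticket} is a triple $u=(i,s,z)$, consisting of an expert $i=i_u$, an issue day $s$, and a number $z\in\{1/T,2/T,\dots,1\}$. Its \emph{height} on day $t\ge s$ is $z+Y_{[s+1,t]}(i)$. It is \emph{alive} on day $t$ if $z\le y_s(i)$ and its height is positive on every day of $[s,t]$. Whether a ticket is alive depends only on the losses and the base.

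A \emph{draw} on day $s$ picks $i\sim\pi$ and a uniform $z$. It produces a given ticket $(i,s,z)$ with probability $\pi_i/T$, which we call the \emph{mass} of that ticket. The pool $\cP_t$ is the multiset of drawn tickets held at the end of day $t$. A ticket is evicted as soon as it is not alive.

\paragraph{Weights.} On day $t$ the layer has a probability vector $w_t$ on $\cP_{t-1}\cup\{0\}$. The extra element $0$ is \emph{cash}. It stands for following the base, and its return and score are zero. We write $x_t(u)$ for $x_t(i_u)$, and put
\[
X_t=\sum_{u\in\cP_{t-1}}w_t(u)x_t(u),\qquad G_I=\sum_{t\in I}X_t .
\]

\begin{algorithm}[H]
\caption{\textsc{Layer}$(\eta)$ with base $p$}
Start with $\cP_0=\emptyset$ and $w_1(0)=1$. On each day $t$:
\begin{enumerate}[itemsep=1pt,topsep=2pt]
\item Toss a fresh fair coin $c_t\in\{0,1\}$, and output $p'_t=p_t+c_t\sum_{u\in\cP_{t-1}}w_t(u)(e_{i_u}-p_t)$.
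\item After $\ell_t$ arrives, let $\widetilde w(u)=(1-\frac1T)\,w_t(u)\,\frac{1+x_t(u)}{1+X_t}$ for $u\in\cP_{t-1}\cup\{0\}$.
\item Add $y_t(i_u)$ to the height of each ticket $u$ in the pool. Evict $u$ if its height is no longer positive.
\item Make $\lambda$ independent draws. Insert each draw $u=(i,t,z)$ that has $z\le y_t(i)$, with height $z$ and $\widetilde w(u)=0$, unless the pool already holds $k$ tickets. Call the result $\cP_t$.
\item For $u\in\cP_t$, let $w_{t+1}(u)$ be the least multiple of $\alpha$ that exceeds $\widetilde w(u)$. Give the remaining weight to cash.
\end{enumerate}
\end{algorithm}

The values $\widetilde w$ sum to $1-1/T$, so cash receives at least $\widetilde w(0)+1/T-k\alpha\ge\widetilde w(0)+\alpha$. Thus every element of $\cP_t\cup\{0\}$ satisfies
\begin{equation}\label{eq:weights}
w_{t+1}(u)\ge\max\{\widetilde w(u),\alpha\}.
\end{equation}
The pools and weights do not depend on the outcome of any coin, because the returns are expectations over the coins.

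\subsection{Analysis of the layer}

\subsubsection{Memory bound}

We first show that the cap $k$ is unlikely to turn any ticket away. Let $Q_{s,t}(i)=\max_{s'\in[s,t]}\big(Y_{[s',t]}(i)\big)_+$.

\begin{lemma}[stack]\label{lem:stack}
The tickets of expert $i$ that are issued in $[s,t]$ and alive on day $t$ have heights $1/T,2/T,\dots,Q_{s,t}(i)$ on that day, each occurring exactly once.
\end{lemma}
\begin{proof}
Use induction on $t$ and the identity $Q_{s,t}(i)=(Q_{s,t-1}(i)+y_t(i))_+$, where $Q_{s,s-1}(i)=0$. If $y_t(i)\ge0$, the old heights rise by $y_t(i)$ and the new tickets fill $1/T,\dots,y_t(i)$. If $y_t(i)<0$, no new ticket is alive, the old heights fall by $|y_t(i)|$, and those that cease to be positive disappear.
\end{proof}

Let $\cP^*_t$ be the multiset of all draws from days $1,\dots,t$ that are alive on day $t$, ignoring the cap.

\begin{proposition}[pool size]\label{prop:pool}
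With probability at least $1-T2^{-\Lambda}$, we have $\cP_t=\cP_t^*$ for all $t$.
\end{proposition}
\begin{proof}
The size of $\cP^*_t$ is a sum of independent indicators. By Lemma~\ref{lem:stack}, its mean is $\lambda\sum_i\pi_iQ_{1,t}(i)$. Since $y_\tau(i)\le x_\tau(i)$, this is at most $\lambda$ times the load, and so at most $2^{14}b\Lambda^2\le k/6$. By Lemma~\ref{lem:chernoff}, $|\cP_t^*|\ge k$ has probability at most $2^{-k}\le2^{-\Lambda}$. If this happens on no day, then no ticket is turned away.
\end{proof}

\subsubsection{Regret bound}

The weights compete with cash and with every ticket in the pool.

\begin{lemma}[weights]\label{lem:weights}
Let $J=[s,t]$. Then $G_J\ge-\Lambda$. If a ticket $u$ is in the pool from the end of day $s-1$ through the end of day $t$, then $G_J\ge Y_J(i_u)-\Lambda$.
\end{lemma}
\begin{proof}
Let $u$ be such a ticket or cash. By \eqref{eq:weights} and $(1-1/T)^T\ge1/4$,
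\[
1\ge w_{t+1}(u)\ge\frac\alpha4\prod_{\tau\in J}\frac{1+x_\tau(u)}{1+X_\tau}.
\]
Take logarithms, and use $\log(1+X_\tau)\le X_\tau$, \eqref{eq:score} and $\log(4/\alpha)\le\Lambda$.
\end{proof}

Fix a day $t$, and let $P$ be a multiset of tickets alive on day $t$. A \emph{$P$-path after day $s$} cuts $[s+1,t]$ into intervals. It assigns each interval either to cash or to a ticket of $P$ issued before that interval starts. Its value is the total score collected, minus $\Lambda$ for each interval. Let $\val_P(s)$ be the largest such value, with $\val_P(t)=0$. Summing Lemma~\ref{lem:weights} along a path gives
\begin{equation}\label{eq:path}
\val_{\cP_t}(s)\le G_{[s+1,t]} .
\end{equation}
A ticket $(i,s,z)$ that is alive on day $t$ \emph{escapes} $P$ if
\[
Y_{[s+1,t]}(i)>\val_P(s)+3\Lambda .
\]
No member of $P$ escapes $P$. A ticket that escapes $P$ also escapes every sub-multiset of $P$.

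\begin{lemma}[few essential tickets]\label{lem:few}
At most $\log_2T$ members of $P$ escape the rest of $P$.
\end{lemma}
\begin{proof}
List these members as $u_1,\dots,u_m$, with issue days $s_1\ge\dots\ge s_m$. Put $s_0=t$ and $J_a=[s_a+1,s_{a-1}]$, which may be empty. The \emph{options} on $J_a$ are cash and $u_a,\dots,u_m$. The \emph{winner} of $J_a$ is an option with the largest total score on $J_a$, and its \emph{lead} is its margin over the second best option. Let $W_r\ge0$ be the sum of the leads on the intervals won by $u_r$. All of these intervals are among $J_1,\dots,J_r$.

Compare $u_r$ with the path that follows, on each of $J_1,\dots,J_r$, the best option other than $u_r$. On an interval won by $u_r$, it beats the path by exactly the lead. On any other interval, it loses to the path by at least the lead. The latter intervals include all those won by $u_1,\dots,u_{r-1}$. So the score of $u_r$ after day $s_r$ exceeds the score of the path by at most $W_r-\sum_{r'<r}W_{r'}$. The path has at most $r$ intervals, and $u_r$ escapes the rest of $P$. Therefore
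\[
W_r>\sum_{r'<r}W_{r'}+(3-r)\Lambda .
\]
In terms of $Z_r=\sum_{r'\le r}W_{r'}+(1-r)\Lambda$, this says $Z_r>2Z_{r-1}$, and $Z_0=\Lambda$. For $m\ge1$ we conclude that $2^m\Lambda\le Z_m\le\sum_rW_r\le2T$, because the lead on $J_a$ is at most $2|J_a|$. As $\Lambda\ge2$, this gives $m\le\log_2T$.
\end{proof}

\begin{lemma}[escaping mass]\label{lem:mass}
Fix $t$. With probability at least $1-2^{-\Lambda}$, the tickets that escape $\cP^*_t$ have total mass at most $\Lambda/(2b)$.
\end{lemma}
\begin{proof}
Split the draws of each day into $\Lambda$ groups of $b$ draws. Let $P$ be the part of $\cP^*_t$ that comes from the first group of each day. Let $f_s(P)$ be the mass of the tickets that are issued on day $s$ and escape $P$.

Take one of the $b$ first-group draws of day $s$, and let $P^-$ be $P$ formed without it. The draw is independent of $P^-$. So the probability that it is alive on day $t$ and escapes $P^-$ equals $\E f_s(P^-)$, which is at least $\E f_s(P)$. Sum over all $bt$ first-group draws and apply Lemma~\ref{lem:few}:
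\[
b\,\E\sum_{s\le t}f_s(P)\le\E\,\#\{\text{members of $P$ that escape the rest of $P$}\}\le\log_2T\le\Lambda/4 .
\]
By Markov's inequality, the mass escaping $P$ exceeds $\Lambda/(2b)$ with probability at most $1/2$. The same holds independently for each of the $\Lambda$ groups. A ticket that escapes $\cP^*_t$ escapes all of them.
\end{proof}

Now define the \emph{deficit}
\[
d_t(i)=\max_{s\le t}\big(Y_{[s,t]}(i)-G_{[s,t]}-5\Lambda\big)_+ .
\]

\begin{proposition}[deficit]\label{prop:deficit}
With probability at least $1-3nT^22^{-\Lambda}$, the bounds \eqref{eq:deficit} hold for all $t$ and $i$.
\end{proposition}
\begin{proof}
For $0<\theta<Y_{[s,t]}(i)$, let $U(i,s,t,\theta)$ be the set of tickets of expert $i$ that are issued in $[s,t]$, are alive on day $t$, and have height between $Y_{[s,t]}(i)-\theta$ and $Y_{[s,t]}(i)$ on that day. This set does not depend on the draws. By Lemma~\ref{lem:stack} it has $\lfloor T\theta\rfloor+1$ elements, so its mass is at least $\pi_i\theta$.

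We use three events. The first is that of Proposition~\ref{prop:pool}. The second is that of Lemma~\ref{lem:mass}, for every $t$. The third is that each set $U(i,s,t,1/(b\pi_i))$, whenever it is defined, contains a draw. Such a set has mass at least $1/b$, so it is missed with probability at most $e^{-\lambda/b}=e^{-\Lambda}$. The three events hold together with the stated probability, and we assume that they do.

Suppose that $0<\theta\le d_t(i)$, and let $s$ attain the maximum in $d_t(i)$. Then $Y_{[s,t]}(i)-\theta\ge G_{[s,t]}+5\Lambda>0$, so $U=U(i,s,t,\theta)$ is defined. Every ticket $(i,s',z)\in U$ satisfies
\[
Y_{[s'+1,t]}(i)\ \ge\ Y_{[s,t]}(i)-\theta-1\ \ge\ G_{[s,t]}+5\Lambda-1\ >\ G_{[s'+1,t]}+3\Lambda .
\]
The first step uses $z\le1$, and the last uses $G_{[s,s']}\ge-\Lambda$. By \eqref{eq:path}, every ticket of $U$ escapes $\cP_t=\cP_t^*$.

Taking $\theta=d_t(i)$ for each $i$ shows that the escaping mass is at least $\sum_i\pi_id_t(i)$. This proves the second bound in \eqref{eq:deficit}. If $d_t(i)>1/(b\pi_i)$, take $\theta=1/(b\pi_i)$. Then $U$ contains a draw, which is a member of $\cP_t^*$ that escapes $\cP_t^*$. This is impossible, which proves the first bound.
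\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:layer}]
Assume the event of Proposition~\ref{prop:deficit}, and set $D_I=\frac12\sum_{\tau\in I}\sum_uw_\tau(u)v_\tau(i_u)$. Here and below, $u$ ranges over $\cP_{\tau-1}$. The losses of the base and of the output are related by
\[
a_\tau-a'_\tau=c_\tau\sum_uw_\tau(u)\big(a_\tau-\ell_\tau(i_u)\big),
\]
where $c_\tau$ is independent of $a_\tau$. Take expectations, sum over $\tau\in I$, and substitute $\eta g_\tau=x_\tau+\eta^2v_\tau$. This gives
\begin{equation}\label{eq:gain}
\bR_I(i)-\bR'_I(i)=\frac{G_I}{2\eta}+\eta D_I .
\end{equation}
By the definition of the deficit and \eqref{eq:score},
\[
G_I\ge Y_I(i)-5\Lambda-d_t(i)\ge\eta\bR_I(i)-3\eta^2\bV_I(i)-6\Lambda-d_t(i).
\]
Inserting this in \eqref{eq:gain} gives the first part of \eqref{eq:progress}. Inserting $G_I\ge-\Lambda$ instead gives the first part of \eqref{eq:safety}.

The second part of \eqref{eq:progress} holds because $a'_\tau=a_\tau$ whenever $c_\tau=0$. Finally, Cauchy--Schwarz and $\sum_uw_\tau(u)\le1$ give $\sum_{\tau\in I}\E_c(a_\tau-a'_\tau)^2\le D_I$. The second part of \eqref{eq:safety} is then the triangle inequality in $L^2$.
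\end{proof}

\section{Full algorithm and analysis}\label{sec:full}

\begin{theorem}[Main result]\label{thm:main}
Let $b\in[n]$ and $\gamma\in(0,1)$, and let $\pi$ be a prior. There is an algorithm that always uses $O(b\Lambda^4)$ bits and makes $O(b\Lambda^3)$ queries per day, where $\Lambda=\Theta(\log(nT/\gamma))$, with the following guarantee. For every loss sequence, with probability at least $1-\gamma$, there are numbers $\kappa_t(i)\ge0$ such that
\[
\kappa_t(i)\le\frac2{b\pi_i}\qquad\text{and}\qquad\sum_j\pi_j\kappa_t(j)\le\frac{\Lambda^2}b\qquad\text{for all $t$ and $i$,}
\]
and such that every interval $I=[s,t]$ and every expert $i$ satisfy
\[
R_I(i)\le C\Big(\sqrt{(\Lambda+\kappa_t(i))\,V_I(i)}+\Lambda+\kappa_t(i)\Big).
\]
Here $C$ is an absolute constant, and the bound holds in both the realized and the mixed version.
\end{theorem}

Theorem~\ref{thm:intro} is the case of the uniform prior with $b=\lceil n^\delta\rceil$.

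\subsection{Full algorithm}

\paragraph{Parameters.} Let $q=2^{10}$, and let $H$ be the least positive integer with $q^{1-H}/4\le1/T$. Then $H\le\log_2T$. Define $\eta_h=q^{h-H}/4$ for $0\le h\le H$.

\begin{algorithm}[H]
\caption{\textsc{FullAlgo}}
\begin{enumerate}[itemsep=1pt,topsep=2pt]
\item Start with the strategy that always plays expert $1$.
\item For $h=1,\dots,H$, add a \emph{block} of $11$ copies of \textsc{Layer}$(\eta_h)$. Each copy has its own draws and coins, and takes the output of the preceding layer as its base.
\item Run all layers in parallel. On day $t$, play $i_t\sim p_t$, where $p_t$ is the output of the top layer.
\end{enumerate}
\end{algorithm}

\subsection{Analysis of \textsc{FullAlgo}}

\subsubsection{Regret analysis}

Let $d^{h,a}_t(i)$ be the deficit of the $a$-th layer in block $h$. Define
\[
\kappa^0_t(i)=0,\qquad\kappa^h_t(i)=\frac12\kappa^{h-1}_t(i)+\sum_{a=1}^{11}2^{a-12}\,d^{h,a}_t(i).
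\]
This is a nonnegative combination of deficits whose coefficients sum to at most $2$. If blocks $1,\dots,h$ succeed, then \eqref{eq:deficit} gives
\begin{equation}\label{eq:kappa}
\kappa_t^h(i)\le\frac2{b\pi_i},\qquad\sum_j\pi_j\kappa^h_t(j)\le\frac\Lambda b .
\end{equation}
In the next two lemmas we fix $I=[s,t]$ and $i$, and drop them from the notation. Let $\bR_h$ and $\bV_h$ refer to the output of block $h$. For $h=0$ they refer to the initial strategy.

\begin{lemma}[one block]\label{lem:block}
If all layers in blocks $1,\dots,h$ succeed, then $\bR_h\le34\eta_h\bV_h+(12\Lambda+\kappa^h)/\eta_h$.
\end{lemma}
\begin{proof}
For $h=0$ we have $\bR_0\le T\le1/\eta_0$. Let $h\ge1$, and let $\bV^{(a)}$ refer to the output of the $a$-th layer of block $h$, with $\bV^{(0)}=\bV_{h-1}$. Applying the first part of \eqref{eq:progress} eleven times gives
\[
\bR_h\le2^{-11}\bR_{h-1}+\sum_{a=1}^{11}2^{a-11}\Big(\frac32\eta_h\bV^{(a-1)}+\frac{6\Lambda+d^{h,a}}{2\eta_h}\Big).
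\]
By the second part of \eqref{eq:progress}, $\bV^{(a-1)}\le2^{12-a}\bV_h$. So the sum is at most
\[
33\eta_h\bV_h+\frac{6\Lambda+\sum_a2^{a-12}d^{h,a}}{\eta_h}.
\]
By induction, together with $\eta_{h-1}=2^{-10}\eta_h$ and $\bV_{h-1}\le2^{11}\bV_h$,
\[
2^{-11}\bR_{h-1}\le\frac{34}{1024}\eta_h\bV_h+\frac{6\Lambda+\kappa^{h-1}/2}{\eta_h}.
\]
Adding the two bounds completes the induction.
\end{proof}

Later layers preserve this guarantee up to a constant factor, even though they change $\bV$.

\begin{lemma}[persistence]\label{lem:persist}
Let $\bR$ and $\bV$ refer to the output of block $h\ge0$ or of any later layer. If all layers up to that point succeed, then
\[
\bR\le68\eta_h\bV+\frac{13\Lambda+\kappa^h}{\eta_h}.
\]
\end{lemma}
\begin{proof}
Let $j$ range over the layers after block $h$, up to the given one. Write $\eta^{(j)}$ for their rates and $D^{(j)}$ for their values of $D_I$. Put
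\[
E=\sum_j\eta^{(j)}D^{(j)},\qquad\sigma=\sum_j\frac1{\eta^{(j)}}\le\frac{11}{1023\,\eta_h}.
\]
Summing \eqref{eq:safety} over these layers and using Cauchy--Schwarz, we get
\[
\bR\le\bR_h-E+\frac{\Lambda\sigma}2,\qquad\sqrt{\bV_h}\le\sqrt{\bV}+\sum_j\sqrt{D^{(j)}}\le\sqrt{\bV}+\sqrt{\sigma E}.
\]
Hence $\bV_h\le2\bV+2\sigma E$, and Lemma~\ref{lem:block} gives
\[
\bR\le68\eta_h\bV+(68\eta_h\sigma-1)E+\frac{13\Lambda+\kappa^h}{\eta_h}.
\]
The middle term is not positive, because $68\cdot11<1023$.
\end{proof}

\begin{proposition}[all layers succeed]\label{prop:succeed}
With probability at least $1-\gamma/2$ over the draws, every layer succeeds.
\end{proposition}
\begin{proof}
Consider a layer in block $h$. Fix the draws of all earlier layers, and suppose that these layers succeed. The base is now a fixed strategy, and the draws of the present layer are independent of it. Apply Lemma~\ref{lem:persist} to the base, with $h-1$ in place of $h$. Since $68\eta_{h-1}\le\eta_h$, for all $s\le t$ and all $i$ we get
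\[
\eta_h\bR_{[s,t]}(i)-\eta_h^2\bV_{[s,t]}(i)\le q\big(13\Lambda+\kappa_t^{h-1}(i)\big).
\]
By \eqref{eq:kappa}, the load at rate $\eta_h$ is at most $14q\Lambda\le2^{14}\Lambda$. So Theorem~\ref{thm:layer} applies. The probability that some layer is the first to fail is therefore at most $11H\cdot3nT^22^{-\Lambda}\le\gamma/2$.
\end{proof}

\subsubsection{Memory}

\begin{proposition}[memory bound]\label{prop:memory}
\textsc{FullAlgo} can be implemented exactly with $O(b\Lambda^4)$ bits and $O(b\Lambda^3)$ queries per day.
\end{proposition}
\begin{proof}
There are $O(\Lambda)$ layers, each holding at most $k=O(b\Lambda^2)$ tickets. For each ticket we store its expert, its height and its weight. The height is a multiple of $1/T$ that is at most $T$, and the weight is a multiple of $\alpha$. So a ticket takes $O(\Lambda)$ bits.

To sample $i_t$, start at the top layer. If its coin is $1$, pick an element according to $w_t$, and if that element is a ticket, play its expert. In all other cases move down one layer. Below the lowest layer, play expert $1$.

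To update, process the layers from the bottom up. A layer needs only the two numbers $\E_ca_t$ and $\E_ca_t^2$ from its base, and the losses of the experts in its pool and its draws. Its own loss $a'_t$ equals $a_t$ or $w_t(0)a_t+\sum_uw_t(u)\ell_t(i_u)$, each with probability $1/2$. It can therefore compute the two numbers for the next layer before changing its weights. These are dyadic rationals whose length grows by $O(\Lambda)$ bits per layer. The values $\widetilde w(u)$ can be computed and rounded one at a time, after a first pass that computes $X_t$. So all arithmetic is exact in $O(\Lambda^2)$ bits of workspace.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The resource bounds are Proposition~\ref{prop:memory}. Fix draws for which every layer succeeds, and let $\kappa_t(i)=\max_h\kappa^h_t(i)$. The two bounds on $\kappa_t$ follow from \eqref{eq:kappa} and $H\le\Lambda$.

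Fix $I=[s,t]$, an expert $i$, and either version of $r_\tau(i)$. Given the draws, the variables $r_\tau(i)$ are independent, because each depends only on the coins and the sample of day $\tau$. Their means sum to $\bR_I(i)$, computed for the top layer. By Jensen's inequality, $W=\sum_{\tau\in I}\E r_\tau(i)^2$ is at least $\bV_I(i)$. Lemmas~\ref{lem:conc} and~\ref{lem:persist} now give
\[
R_I(i)\le69\eta_hW+\frac{14\Lambda+\kappa_t(i)}{\eta_h}\le138\eta_h\big(V_I(i)+\Lambda\big)+\frac{14\Lambda+\kappa_t(i)}{\eta_h}.
\]
By a union bound, this holds for all $I$, $i$, $h\in[H]$ and both versions, except with probability $2nT^2(H+1)e^{-\Lambda}\le\gamma/2$.

Let $K=\Lambda+\kappa_t(i)$ and $\eta^*=\min\{1/4,\sqrt{K/V_I(i)}\}$. Then $\eta_1\le1/T\le\eta^*\le\eta_H$, so some $h\in[H]$ has $\eta^*/q\le\eta_h\le\eta^*$. For this $h$ the right-hand side is $O(\sqrt{KV_I(i)}+K)$.
\end{proof}

\subsection{Consequences}

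\begin{corollary}\label{cor:main}
Consider the realized regret of \textsc{FullAlgo}. Statements (i)--(iv) hold on the event of Theorem~\ref{thm:main}, and (i)--(iii) hold for every interval $I$. In (iii)--(v) the prior is uniform and $K=\Lambda+n/b$.
\begin{enumerate}[label=(\roman*)]
\item Let $K_1,\dots,K_n\ge\Lambda$ satisfy $\sum_i1/K_i\le b$. With the prior $\pi_i\propto1/K_i$, we have $R_I(i)=O(\sqrt{K_iV_I(i)}+K_i)$ for all $i$.
\item For every distribution $\rho$ on $[n]$, with $\chi^2=\sum_i\rho_i^2/\pi_i-1$,
\[
\sum_i\rho_iR_I(i)=O\Big(\sqrt{|I|\,\big(\Lambda+\Lambda^2(1+\chi^2)/b\big)}\Big).
\]
\item If expert $i$ has total loss $L$ on $I$, then $R_I(i)=O(\sqrt{KL}+K)$. If it is the $m$-th best expert on $I$, the same bound holds with $\Lambda+\Lambda^2n/(mb)$ in place of $K$.
\item The regret against any sequence of experts with $m$ constant pieces is $O(\sqrt{mKT})$.
\item Suppose that the loss vectors are i.i.d.\ and that the mean loss of $i^*$ is smaller than every other by at least $\eps$. With $\gamma=1/T$, we have $\E R_{[1,T]}(i^*)=O(K/\eps)$.
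\end{enumerate}
\end{corollary}
\begin{proof}
For (i), note that $1/(b\pi_i)\le K_i$.

Both $R_I(i)$ and $V_I(i)$ are at most $|I|$, so Theorem~\ref{thm:main} implies $R_I(i)=O(\sqrt{|I|(\Lambda+\kappa_t(i))})$. Summing over the pieces and using Cauchy--Schwarz gives (iv). Averaging over $\rho$ gives (ii), because $\sum_i\rho_i\sqrt{\kappa_t(i)}\le\big((1+\chi^2)\sum_i\pi_i\kappa_t(i)\big)^{1/2}$.

For (iii), use $V_I(i)\le\sum_{\tau\in I}(\ell_\tau(i_\tau)+\ell_\tau(i))=R_I(i)+2L$ and solve the resulting quadratic inequality. For its second claim, one of the $m$ best experts $j$ has $\kappa_t(j)\le\Lambda^2n/(mb)$. Apply the same argument to $j$, whose loss is at most $L$.

For (v), write $R=R_{[1,T]}(i^*)$ and $V=V_{[1,T]}(i^*)$. We have $\E V\le\E\#\{t:i_t\ne i^*\}\le\E R/\eps$. Jensen's inequality gives $\E R=O(\sqrt{K\,\E V}+K)+\gamma T$, and we solve for $\E R$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

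In this section the algorithm is only required to be in one of $2^S$ states at the end of each day, where $S\ge1$. It may know the date, read all of $\ell_t$ with unlimited workspace, and consult an unlimited random string.

\begin{theorem}\label{thm:lower}
Every such algorithm satisfies the following.
\begin{enumerate}[label=(\roman*)]
\item Let $K_1,\dots,K_n\in[1,T/64]$. If $\E R_{[1,T]}(i)\le\sqrt{TK_i}$ for all $i$ and all loss sequences, then $\sum_i1/K_i\le3203\,S$.
\item Let $m\ge1$ and $0\le L\le T$ be integers, with $K=n/(mS)\ge200$. On some loss sequence, $m$ experts have the same total loss, which is at most $L$, and the expected regret against them is $\Omega(\min\{T,\sqrt{KL}+K\})$.
\item Let $K=n/S\ge200$, $0<\eps\le1/2$ and $T\ge K/\eps^2$. For some i.i.d.\ losses with gap $\eps$, the expected regret is $\Omega(K/\eps)$.
\item Let $K=n/S\ge200$ and $T\ge mK$. On some loss sequence, the expected regret against a sequence of experts with at most $m$ constant pieces is $\Omega(\sqrt{mKT})$.
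\end{enumerate}
\end{theorem}

The proof of Corollary~\ref{cor:main}(iii) turns any bound $O(\sqrt{KV}+K)$ into $O(\sqrt{KL}+K)$. So part (ii) also shows that the value of $K$ in Theorem~\ref{thm:intro} is optimal up to polylogarithmic factors.

\paragraph{Hard distribution.} Under $P_0$, all losses are independent fair bits. For $j\in[n]$ and $\theta\in(0,1]$, the distribution $P_{j,\theta}$ is the same, except that each $\ell_t(j)$ has mean $(1-\theta)/2$.

\begin{lemma}[information budget]\label{lem:budget}
There are numbers $\beta_j\ge0$ with $\sum_j\beta_j\le2ST$, and a set of at most three exceptional experts, with the following property. If $j$ is not exceptional and $\theta^2\beta_j\le1/25$, then the expected regret against $j$ under $P_{j,\theta}$ is at least $\theta T/6$.
\end{lemma}
\begin{proof}
Let $M_t$ be the state after day $t$, and let $\cF_t$ be generated by the random string and $M_1,\dots,M_t$. The play $i_t$ is $\cF_{t-1}$-measurable. Define
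\[
\xi_t(j)=1-2\ell_t(j),\qquad\mu_t(j)=\E_0[\xi_t(j)\mid\cF_t],\qquad\beta_j=\E_0\sum_t\mu_t(j)^2 .
\]
Under $P_0$, given $\cF_{t-1}$, the coordinates of $\xi_t$ are independent uniform signs. Pinsker's inequality and the superadditivity of mutual information for independent coordinates give
\[
\frac12\sum_j\E_0\,\mu_t(j)^2\le\sum_j\mathrm I(\xi_t(j);M_t\mid\cF_{t-1})\le\mathrm I(\xi_t;M_t\mid\cF_{t-1})\le S\log2 .
\]
Hence $\sum_j\beta_j\le2ST$. Call $j$ exceptional if, under $P_0$, it is played on more than $T/4$ days in expectation. There are at most three such experts.

Under $P_{j,\theta}$, the vector $\xi_t$ has density $1+\theta\xi_t(j)$ with respect to its law under $P_0$. So, given $\cF_{t-1}$, the state $M_t$ has density $1+\theta\mu_t(j)$. The density on $\cF_T$ is therefore $Z=\prod_t(1+\theta\mu_t(j))$.

Put $A=\theta\sum_t\mu_t(j)$ and $B=\theta^2\sum_t\mu_t(j)^2$. Under $P_0$ the $\mu_t(j)$ are martingale differences, so $\E_0A^2=\E_0B=\theta^2\beta_j$. If $B\le1/4$, then every factor of $Z$ is at least $1/2$, and $Z\ge e^{A-B}\ge1+A-B$. Thus $(1-Z)_+\le|A|+5B$ in all cases. The total variation distance on $\cF_T$ is then
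\[
\E_0(1-Z)_+\le\theta\sqrt{\beta_j}+5\theta^2\beta_j\le2/5 .
\]
So under $P_{j,\theta}$, a non-exceptional $j$ is played on at most $(1/4+2/5)T$ days in expectation. Each remaining day costs $\theta/2$ in expectation, for a total of at least $\frac7{40}\theta T\ge\theta T/6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(i) For a non-exceptional $j$, take $\theta=8\sqrt{K_j/T}\le1$. Then $\theta T/6>\sqrt{TK_j}$, so Lemma~\ref{lem:budget} forces $\beta_j>1/(25\theta^2)=T/(1600K_j)$. Summing over these experts bounds their contribution to $\sum_j1/K_j$ by $3200S$. The exceptional experts add at most $3$.

For the other parts, let $N=\lfloor n/m\rfloor$ in (ii), and $N=n$ in (iii) and (iv). In (ii) we make at least $m$ identical copies of each of $N$ experts, which turns the algorithm into one for $N$ experts. Let $K_0=N/(100S)$, so that $1\le K/200\le K_0\le K/100$.

Apply Lemma~\ref{lem:budget} to $N$ experts and the first $T'\ge1$ days. Fewer than $N/2$ experts have $\beta_j>4ST'/N$, and $N\ge100$. So some non-exceptional $j$ has $\beta_j\le T'/(25K_0)$. For this $j$,
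\begin{equation}\label{eq:lb}
\theta^2T'\le K_0\quad\Longrightarrow\quad\E R_{[1,T']}(j)\ge\theta T'/6\ \text{ under }P_{j,\theta}.
\end{equation}

(ii) If $L\ge K_0$, take $T'=L$ and $\theta=\sqrt{K_0/L}$. The regret is at least $\sqrt{K_0L}/6\ge K_0/6$. If $L<K_0$, take $\theta=1$ and $T'=\min\{T,\lfloor K_0\rfloor\}$. Then $j$ has loss zero and the regret is at least $T'/6$. In both cases all losses after day $T'$ are set to zero, and averaging yields a fixed sequence.

(iii) Take $\theta=2\eps$ and $T'=\lfloor K_0/\theta^2\rfloor\le T$, and use $P_{j,\theta}$ on all $T$ days. The days after $T'$ contribute nonnegative expected regret.

(iv) Take $m$ consecutive periods of $T'=\lfloor T/m\rfloor$ days, followed by zero losses, and let $\theta=\sqrt{K_0/T'}$. Choose $j$ by \eqref{eq:lb} for each period in turn, with fresh losses, treating the state at the start of the period as part of the random string. The total expected regret is at least $m\sqrt{K_0T'}/6$.
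\end{proof}

\section{Conclusion}\label{sec:con}

Second-order, quantile and interval guarantees can all be obtained in sub-linear space against an oblivious adversary. Up to polylogarithmic factors, the only price is that the complexity $\log(1/\pi_i)$ of an expert becomes $1+1/(S\pi_i)$. Three questions remain.
\begin{enumerate}[label=(\roman*)]
\item Our bounds on $K$ differ by a factor of $\log^4(nT)$ for the best expert and $\log^6(nT)$ for quantiles, and the algorithm needs $\Omega(\log^4(nT))$ bits to start. How many of these logarithms are inherent?
\item Can the second-order bound be obtained with a constant number of queries per day, as \cite{BGWWZ26} does for the bound in terms of $|I|$?
\item What is the memory--regret trade-off for sleeping experts, where each expert is judged on its own subset of days? The usual reduction to second-order bounds makes the losses adaptive, so our theorem does not apply.
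\end{enumerate}

\end{document}
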